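\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Large deviations for hyperbolic nearest neighbor balls]
{A short proof of the large deviation principle\\
for hyperbolic $k$-nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 60F10. Secondary 51M10, 60D05, 60G55.}
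\keywords{binomial moments, hyperbolic space, large deviation principle,
nearest neighbor balls, Poisson point process.}

\begin{abstract}
Hirsch, Otto, Owada and Th\"ale showed that the volumes of large $k$-nearest
neighbor balls of a Poisson process in hyperbolic space satisfy a large
deviation principle whose rate function is a relative entropy. We give a short
proof, valid for all $k$, all dimensions and the whole range of thresholds.
Ordering the centers by height in the half-space model yields one bound on all
binomial moments of the number of exceedances. This bound and a first moment
determine the limiting logarithmic Laplace functional. No Poisson approximation
or coupling is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Large deviation principles (LDPs) for spatial random systems are often proved by
cutting space into blocks that contribute independently; see \cite{SeY,ScY}. For
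rare configurations in a Euclidean Poisson process, this was done in \cite{HO23}
in the sparse regime and in \cite{HKO} for large $k$-nearest neighbor (kNN)
balls. In both cases, the rate function is that of a Poisson process.

In hyperbolic space, Otto and Th\"ale \cite{OT} obtained a Poisson limit theorem
for large kNN balls, and Hirsch, Otto, Owada and Th\"ale \cite{HOOT} proved the
corresponding LDP. The proof in \cite{HOOT} approximates each block by a Poisson
process, using the theorem of Bobrowski, Schulte and Yogeshwaran \cite{BSY} and
volume estimates from \cite{OT}. It then transfers Sanov's theorem through a
coupling and two exponential equivalences. This requires exponential moments,
which are delicate because a hyperbolic ball of radius $2r$ has room for
exponentially many points at mutual distance $r$. They are obtained by
subdividing the blocks into layers, and the layers into diluted families of
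boxes.

We replace these steps by a single estimate. Its source is that, in the
half-space model, a large ball has a piece of large volume near its bottom that
no congruent ball with a higher center can reach, unless the two centers almost
coincide. The number of higher balls is irrelevant, so no packing question
arises. This leads to a bound on all binomial moments of the number of
exceedances in an arbitrary Borel set. We apply it to blocks so small that they
rarely contain an exceedance. The Laplace functional of such a block is given,
to the required order, by a first moment. The same bound disposes of the space
between the blocks, and the G\"artner--Ellis theorem finishes the proof.

Several ingredients have precedents. The trimmed vertical blocks and the first
moment computation are adapted from \cite{HKO,HOOT}. For Euclidean component
counts, Hirsch and Owada \cite{HO26} apply the G\"artner--Ellis theorem to a
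blocked count, and use one exponential moment bound for both blocks and
boundaries. Their argument relies on Poisson approximation and on a coloring of
cubes with boundedly many colors. Duan et al.\ \cite{Duan} bound exponential
moments of sparse cluster counts through factorial moments, and the method of
moments was applied to large nearest neighbor balls in \cite{GHW}. Finding
uncovered volume next to an extreme point is a familiar device for random
geometric graphs \cite{Pen}, and the difference of two hyperbolic balls is
estimated in \cite[Lemma~5]{OT}. Integrating along trees is customary in cluster
expansions \cite{Rue}, and the H\"older argument in our last step is standard.

Section~\ref{sec:mod} describes the model and states the theorem. In
Section~\ref{sec:out}, we formulate Propositions~\ref{pr:mom} and~\ref{pr:lap}
and derive the theorem. The two propositions are established in
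Sections~\ref{sec:mom} and~\ref{sec:lap}.

\section{Model and main result}\label{sec:mod}

Fix $d\ge2$, $k\ge1$ and $s_0\in\R$. We use the half-space model
$\HH^d=\R^{d-1}\times(0,\infty)$ and call $y$ the \emph{height} of the point
$z=(x,y)$. The hyperbolic distance is determined by
\begin{equation}\label{eq:dist}
 \cosh\dist\big((x,y),(x',y')\big)=\frac{\|x-x'\|^2+y^2+y'^2}{2yy'},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm, and the volume element is
$\dd z=y^{-d}\,\dd x\,\dd y$; see \cite[Section~4.6]{Rat}. We write $|A|$ for the
hyperbolic volume of $A$, and $B_t(z)$ for the closed ball with center $z$ and
radius $t$. Its volume $|B_t|$ is a constant multiple of
$\int_0^t\sinh^{d-1}s\,\dd s$. Thus, it is of order $t^d$ as $t\downarrow0$ and of
order $e^{(d-1)t}$ as $t\uparrow\infty$.

Let $\PP$ be a Poisson process on $\HH^d$ whose intensity measure is the volume.
The sampling windows are
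\[
 W_\la:=[0,1]^{d-1}\times[e^{-\la},\infty),
 \qquad |W_\la|=\frac{e^{(d-1)\la}}{d-1},
\]
and the thresholds $v_\la$ satisfy
\begin{equation}\label{eq:v}
 v_\la\to\infty\quad\text{and}\quad
 v_\la-(d-1)\la-(k-1)\log\la\to-\infty,\qquad\la\uparrow\infty.
\end{equation}
The speed will be $u_\la:=|W_\la|e^{-v_\la}v_\la^{k-1}$. It tends to infinity:
where $v_\la\ge\la/2$ this follows from \eqref{eq:v}, and where
$1\le v_\la<\la/2$ we have $u_\la\ge e^{\la/2}/(d-1)$.

Each $z\in\PP$ has the kNN radius
$R_k(z):=\inf\{t\ge0\colon\PP(B_t(z))\ge k+1\}$ and the \emph{mark}
$h(z):=|B_{R_k(z)}|-v_\la$. We study the point process
\[
 \xi_{k,\la}:=\sum_{z\in\PP\cap W_\la}\delta_{h(z)},
 \qquad\text{restricted to }E_0:=[s_0,\infty).
\]
It is a random element of the space $\M(E_0)$ of finite measures on $E_0$, which
carries the weak topology. Put $\tau_k(\dd s):=e^{-s}\,\dd s/(k-1)!$ on $E_0$.
For $\rho\in\M(E_0)$, let
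\[
 H(\rho\,|\,\tau_k):=\int\log\frac{\dd\rho}{\dd\tau_k}\,\dd\rho
 -\rho(E_0)+\tau_k(E_0)
\]
if $\rho\ll\tau_k$, and $H(\rho\,|\,\tau_k):=\infty$ otherwise.

\begin{theorem}[{LDP for kNN balls; \cite[Theorem~2.1]{HOOT}}]\label{thm:knn}
Under \eqref{eq:v}, the random measures $\xi_{k,\la}/u_\la$ obey the LDP in
$\M(E_0)$ with speed $u_\la$ and good rate function $H(\,\cdot\,|\,\tau_k)$. That
is, this function has compact level sets and, for all Borel sets
$\Gamma\subseteq\M(E_0)$,
\begin{align*}
 -\inf_{\Gamma^\circ}H(\,\cdot\,|\,\tau_k)
 &\le\liminf_{\la\uparrow\infty}u_\la^{-1}\log\P(\xi_{k,\la}/u_\la\in\Gamma)\\
 &\le\limsup_{\la\uparrow\infty}u_\la^{-1}\log\P(\xi_{k,\la}/u_\la\in\Gamma)
 \le-\inf_{\overline\Gamma}H(\,\cdot\,|\,\tau_k).
\end{align*}
\end{theorem}

Only the second condition in \eqref{eq:v} is displayed in \cite{HOOT}, but the
first is used throughout that paper and cannot be omitted. Indeed, if
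$v_\la\equiv v>0$ and $s_0<-v$, then $\xi_{k,\la}$ never charges $[s_0,-v)$, so
the lower bound fails at $\tau_k$.

Besides basic measure theory, our proof uses three textbook results. Two are
stated where they are applied, in Section~\ref{sec:out}. The third is the Mecke
equation \cite[Theorem~4.4]{LP}: for measurable $\Phi\ge0$,
\[
 \E\sum_{\substack{z_1,\dots,z_n\in\PP\\ \text{distinct}}}\Phi(z_1,\dots,z_n,\PP)
 =\int\E\,\Phi\Big(z_1,\dots,z_n,\PP+\sum_{i\le n}\delta_{z_i}\Big)
 \,\dd z_1\cdots\dd z_n .
\]

From now on, we abbreviate $W_\la,u_\la,v_\la,\xi_{k,\la},\tau_k$ to
$W,u,v,\xi,\tau$, and write $\rho(f):=\int f\,\dd\rho$. We take $\la$ to be large,
and Landau symbols refer to $\la\uparrow\infty$. Constants may depend on $d$, $k$,
$s_0$ and on the test function under consideration.

\section{Proof outline}\label{sec:out}

Define $r$ by $|B_r|=v+s_0$, so that $e^{(d-1)r}$ is of order $v$. The process of
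\emph{exceedances} is
\[
 \QQ:=\{z\in\PP\colon h(z)>s_0\}=\{z\in\PP\colon\PP(B_r(z))\le k\},
\]
and $\QQ(A)$ is the number of its points in $A$. Let
$\psi(t):=e^{-t}\sum_{j=0}^{k-1}t^j/j!$ be the probability that a set of volume
$t$ contains at most $k-1$ points of $\PP$. This is a decreasing function. We put
\[
 p:=\psi(v+s_0)\qquad\text{and}\qquad\e:=v^{-1/(d+2)}.
\]
Then $\e\to0$, and $\E\,\QQ(A)=p|A|$ by the Mecke equation. The central estimate
compares the binomial moments of $\QQ(A)$ with those of a Poisson variable with
twice this mean.

\begin{proposition}[Binomial moments]\label{pr:mom}
There is $\la_0$ such that, for all $\la\ge\la_0$, all Borel sets
$A\subseteq\HH^d$ of finite volume and all $n\ge1$,
\[
 \E\binom{\QQ(A)}{n}\le\frac{(2p|A|)^n}{n!}+\e^n .
\]
\end{proposition}

From it we obtain the Laplace functional. Let $\CC$ be the space of continuous
real functions on the compact interval $\bar E:=[s_0,\infty]$ that are constant
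near $\infty$. Working with these test functions makes it unnecessary to treat
very large kNN balls separately. We regard measures on $E_0$ as measures on
$\bar E$ without mass at $\infty$.

\begin{proposition}[Laplace functional]\label{pr:lap}
For every $f\in\CC$,
\[
 \lim_{\la\uparrow\infty}u^{-1}\log\E\,e^{\xi(f)}=\Lambda(f):=\tau(e^f-1).
\]
\end{proposition}

The passage to the LDP is routine, and rests on the following two facts.

\smallskip\noindent
\emph{The G\"artner--Ellis theorem} \cite[Corollary~4.6.14]{DZ}. Let $(X_\la)$ be
random elements of a locally convex Hausdorff space $\X$ that are exponentially
tight at speed $u_\la\to\infty$. Suppose that
$\Lambda(f)=\lim u_\la^{-1}\log\E\,e^{u_\la\langle f,X_\la\rangle}$ exists and is
finite and Gateaux differentiable on the dual of $\X$. Then $(X_\la)$ satisfies
the LDP with the good rate function
$\Lambda^*(\rho):=\sup_f\{\langle f,\rho\rangle-\Lambda(f)\}$.

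\smallskip\noindent
\emph{The Donsker--Varadhan formula} \cite[Lemma~6.2.13]{DZ}. For probability
measures $\mu,\nu$ on a Polish space, the supremum of $\mu(f)-\log\nu(e^f)$ over
bounded continuous $f$ equals $\int\log(\dd\mu/\dd\nu)\,\dd\mu$ if $\mu\ll\nu$,
and is infinite otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:knn}]
Let $\X$ be the space of finite signed measures on $\bar E$, with the topology
generated by the maps $\rho\mapsto\rho(f)$, $f\in\CC$. It is locally convex with
dual $\CC$. Since $\CC$ is uniformly dense in $C(\bar E)$ and contains the
constants, $\X$ is Hausdorff and induces the weak topology on the nonnegative
measures. In particular, $\{\rho\ge0\colon\rho(1)\le L\}$ is compact for every
$L$. By Markov's inequality and Proposition~\ref{pr:lap},
\[
 \P(\xi(1)>Lu)\le e^{-u(L-\Lambda(1)+o(1))},
\]
so the family $\xi/u$ is exponentially tight. As $\Lambda$ is finite and Gateaux
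differentiable, $\xi/u$ satisfies the LDP in $\X$ with good rate function
$\Lambda^*$.

We identify $\Lambda^*$. If $\rho$ is not nonnegative, some $f\in\CC$ has $f\le0$
and $\rho(f)>0$, and its multiples show that $\Lambda^*(\rho)=\infty$. Also,
$\Lambda^*(0)=\tau(1)=H(0\,|\,\tau)$. Now let $\rho\ge0$ with $a:=\rho(1)>0$, and
put $b:=\tau(1)$. Optimizing over an additive constant gives
\[
 \sup_{t\in\R}\{\rho(f+t)-\Lambda(f+t)\}
 =a\Big(\frac{\rho(f)}a-\log\frac{\tau(e^f)}b\Big)+a\log\frac ab-a+b .
\]
Take the supremum over $f\in\CC$, or equivalently over $f\in C(\bar E)$. The
Donsker--Varadhan formula for $\rho/a$ and $\tau/b$ shows that
$\Lambda^*(\rho)=H(\rho\,|\,\tau)$ if $\rho\ll\tau$, and that
$\Lambda^*(\rho)=\infty$ otherwise.

Thus, $\Lambda^*$ equals $H(\,\cdot\,|\,\tau)$ on $\M(E_0)$ and is infinite
elsewhere. Since $\xi/u\in\M(E_0)$, the LDP restricts to $\M(E_0)$ with the
relative topology. By the portmanteau theorem, this is the weak topology of
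$\M(E_0)$.
\end{proof}

\section{Proof of Proposition~\ref{pr:mom}}\label{sec:mom}

We first exhibit the piece of a ball that higher balls cannot reach.

\begin{lemma}[An uncovered region]\label{lem:geo}
There is $c>0$ such that, for all large $\la$, every ball $B_r(z)$ contains a
Borel set $T$ with $|T|\ge c/\e$ and the following property. If $z'$ is at least
as high as $z$ and $\dist(z,z')\ge3\e$, then $T\cap B_r(z')=\emptyset$.
\end{lemma}

\begin{proof}
Horizontal translations and dilations are isometries that preserve the order of
heights, so we may assume that $z=(0,1)$. Take the cylinder
\[
 T:=\big\{(x,y)\colon\|x\|\le\e,\ \ 1+2\e^2\le2y\cosh r\le1+3\e^2\big\}.
\]
With $\kappa$ the volume of the unit ball in $\R^{d-1}$, the substitution
$t=2y\cosh r$ gives
\[
 |T|=\kappa\,\e^{d-1}(2\cosh r)^{d-1}\int_{1+2\e^2}^{1+3\e^2}t^{-d}\,\dd t
 \ge c\,\e^{d+1}v=c/\e .
\]
Let $w=(x,y)\in T$. Then $y=O(e^{-r})=O(v^{-1/(d-1)})$, so $y\le\e$ for large
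$\la$. By \eqref{eq:dist},
\[
 2y\cosh\dist(w,z)=\|x\|^2+y^2+1\le1+2\e^2\le2y\cosh r,
\]
which means that $w\in B_r(z)$.

Next, let $z'=(x',y')$ with $y'\ge1$ and $\dist(z,z')\ge3\e$. The point
$\bar w:=(x,1)$ satisfies $\cosh\dist(\bar w,z)=1+\|x\|^2/2\le\cosh\e$. Hence,
$\dist(\bar w,z')\ge2\e$, and \eqref{eq:dist} yields
\begin{align*}
 2y\cosh\dist(w,z')&\ge\frac{\|x-x'\|^2+y'^2}{y'}
 =2\cosh\dist(\bar w,z')-\frac1{y'}\\
 &\ge2\cosh(2\e)-1\ge1+4\e^2>2y\cosh r .
\end{align*}
Therefore, $w\notin B_r(z')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mom}]
Almost every tuple $(z_1,\dots,z_n)\in A^n$ has distinct heights. For such a
tuple, let $U_i$ be the part of $B_r(z_i)$ that is not covered by the balls
$B_r(z_j)$ with $z_j$ higher than $z_i$. These sets are disjoint. If $z_i$ is an
exceedance of $\PP+\sum_j\delta_{z_j}$, then $\PP(U_i)\le k-1$. So, by the Mecke
equation and independence,
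\begin{equation}\label{eq:mecke}
 \E\binom{\QQ(A)}n\le\frac1{n!}\int_{A^n}\prod_{i\le n}\psi(|U_i|)
 \,\dd z_1\cdots\dd z_n .
\end{equation}
Put $q:=\psi(c/\e)$ and
\[
 \varphi(z,z'):=\one\{z'\text{ is strictly higher than }z\}
 \big(\one\{z\in B_{3\e}(z')\}+q\,\one\{z\in B_{2r}(z')\}\big).
\]
We claim that
\begin{equation}\label{eq:cases}
 \psi(|U_i|)\le p+\sum_{j\le n}\varphi(z_i,z_j).
\end{equation}
If no higher point lies within distance $2r$ of $z_i$, then $U_i=B_r(z_i)$ and
the left side equals $p$. If a higher point lies within distance $3\e$, then the
right side is at least $1$. In the remaining case, the right side is at least
$q$, and the left side is at most $q$ by Lemma~\ref{lem:geo}. This proves
\eqref{eq:cases}. Moreover, for every $z'$,
\begin{equation}\label{eq:gamma}
 \int_{\HH^d}\varphi(z,z')\,\dd z\le\gamma:=|B_{3\e}|+q|B_{2r}|=o(\e),
\end{equation}
because $|B_{3\e}|=O(\e^d)$ with $d\ge2$, while
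$|B_{2r}|=O(v^2)=O(\e^{-2d-4})$ and $q=O(\e^{1-k}e^{-c/\e})$.

Insert \eqref{eq:cases} into \eqref{eq:mecke} and multiply out. We get one term
\[
 p^{\,n-\#I}\prod_{i\in I}\varphi(z_i,z_{\sigma(i)})
\]
for each set $I\subseteq\{1,\dots,n\}$ and each map
$\sigma\colon I\to\{1,\dots,n\}$. If the arrows $i\to\sigma(i)$ contain a directed
cycle or a loop, the term vanishes, since heights cannot increase strictly around
a cycle. Otherwise, the arrows form a forest whose roots are the indices outside
$I$. We then integrate the variables one at a time, starting from the leaves. By
\eqref{eq:gamma}, each $i\in I$ contributes at most $\gamma$, and each root
contributes $p|A|$. As there are $n^{\#I}$ maps $\sigma$,
\[
 \E\binom{\QQ(A)}n\le\frac1{n!}\sum_I(p|A|)^{n-\#I}(n\gamma)^{\#I}
 =\frac{(p|A|+n\gamma)^n}{n!}\le\frac{(2p|A|)^n}{n!}+(2e\gamma)^n .
\]
The last step uses $(a+b)^n\le(2a)^n+(2b)^n$ and $n^n\le e^nn!$. Finally,
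$\gamma$ depends on neither $A$ nor $n$, and $2e\gamma\le\e$ for large $\la$.
\end{proof}

\section{Proof of Proposition~\ref{pr:lap}}\label{sec:lap}

We begin with the first moment. The volume of the kNN ball of a point added to
$\PP$ has tail function $\psi$, and hence density $t^{k-1}e^{-t}/(k-1)!$. By the
Mecke equation, almost surely no mark equals $s_0$, and for bounded measurable
$g$,
\begin{equation}\label{eq:mean}
 \E\sum_{z\in\QQ\cap A}g(h(z))
 =\frac{u|A|}{|W|}\int_{E_0}g(s)\Big(1+\frac sv\Big)^{k-1}\tau(\dd s)
 =\frac{u|A|}{|W|}\big(\tau(g)+o(1)\big).
\end{equation}
The last step is dominated convergence, and the $o(1)$ does not depend on $A$.
Taking $g=1$ shows that $p=O(u/|W|)$.

\begin{proof}[Proof of Proposition~\ref{pr:lap}]
Let $f\in\CC$ be constant on $[s_1,\infty]$, where $s_0<s_1<\infty$. Put
\[
 F(A):=\sum_{z\in\QQ\cap A}f(h(z)),
\]
so that $\xi(f)=F(W)$ almost surely. Define $R$ by $|B_R|=v+s_1$. The contribution
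of a point $z\in\PP$ to $F$ is a function of $\min\{h(z),s_1\}$, and is therefore
determined by $\PP\cap B_R(z)$.

\medskip\noindent
\emph{Step 1: Independent blocks.}
Let $m:=\lceil(u/\e)^{1/(d-1)}\rceil$ and $\ell:=ve^{R-\la}$. Then
$M:=m^{d-1}\sim u/\e$ and, since $e^{(d-1)R}=O(v)$,
\[
 (m\ell)^{d-1}=O\big(\e^{-1}v^{k+d-1}e^{-v}\big)\to0 .
\]
Divide $[0,1]^{d-1}$ into $M$ cubes of side $1/m$, and let $S_1,\dots,S_M$ be the
concentric cubes of side $1/m-2\ell$. Set
\[
 Q_i:=S_i\times[e^{-\la},ve^{-\la}],\qquad
 G:=\bigcup_{i\le M}Q_i,\qquad D:=W\setminus G .
\]
The blocks fill almost all of the window:
\begin{equation}\label{eq:fill}
 |G|/|W|=(1-2m\ell)^{d-1}(1-v^{1-d})\to1 .
\end{equation}
If $z=(x,y)\in Q_i$ and $(x',y')\in B_R(z)$, then \eqref{eq:dist} gives
\[
 \|x-x'\|\le\frac{\|x-x'\|^2+y'^2}{2y'}\le y\cosh R<\ell .
\]
Hence, the $R$-neighborhoods of the blocks are disjoint. The blocks are also
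horizontal translates of each other, so $F(Q_1),\dots,F(Q_M)$ are independent and
identically distributed.

\medskip\noindent
\emph{Step 2: The contribution of the blocks.}
Let $g:=e^f-1$. Multiplying out $e^{F(Q_1)}=\prod_{z\in\QQ\cap Q_1}(1+g(h(z)))$,
we find that
\[
 \Big|e^{F(Q_1)}-1-\sum_{z\in\QQ\cap Q_1}g(h(z))\Big|
 \le\sum_{n\ge2}\|g\|_\infty^n\binom{\QQ(Q_1)}n .
\]
By \eqref{eq:fill}, we have $u|Q_1|/|W|\sim u/M\sim\e$, and so $p|Q_1|=O(\e)$.
Proposition~\ref{pr:mom} now shows that the right side has expectation $O(\e^2)$.
Together with \eqref{eq:mean}, this gives $\E\,e^{F(Q_1)}=1+\e\Lambda(f)+o(\e)$.
Raising this to the power $M\sim u/\e$, and noting that the argument applies
equally to $\theta f$, we obtain
\begin{equation}\label{eq:G}
 u^{-1}\log\E\,e^{\theta F(G)}\to\Lambda(\theta f)
 \qquad\text{for every }\theta\in\R .
\end{equation}

\medskip\noindent
\emph{Step 3: The rest of the window.}
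By \eqref{eq:fill}, we have $p|D|=o(u)$. Fix $\theta\in\R$ and let
$t:=e^{|\theta|\|f\|_\infty}-1$. Proposition~\ref{pr:mom} and $u\to\infty$ give
\begin{equation}\label{eq:D}
 \E\,e^{\theta F(D)}\le\E(1+t)^{\QQ(D)}
 =\sum_{n\ge0}t^n\,\E\binom{\QQ(D)}n
 \le e^{2tp|D|}+O(\e)=e^{o(u)} .
\end{equation}
Let $\alpha,\beta>1$ with $1/\alpha+1/\beta=1$. Since $F(W)=F(G)+F(D)$,
H\"older's inequality yields
\begin{align*}
 \E\,e^{F(W)}&\le\big(\E\,e^{\alpha F(G)}\big)^{1/\alpha}
 \big(\E\,e^{\beta F(D)}\big)^{1/\beta},\\
 \E\,e^{F(G)/\alpha}&\le\big(\E\,e^{F(W)}\big)^{1/\alpha}
 \big(\E\,e^{-\beta F(D)/\alpha}\big)^{1/\beta}.
\end{align*}
In view of \eqref{eq:G} and \eqref{eq:D},
\[
 \alpha\Lambda(f/\alpha)\le\liminf_{\la\uparrow\infty}\frac{\log\E\,e^{F(W)}}u
 \le\limsup_{\la\uparrow\infty}\frac{\log\E\,e^{F(W)}}u
 \le\frac{\Lambda(\alpha f)}\alpha .
\]
Both outer terms tend to $\Lambda(f)$ as $\alpha\downarrow1$.
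\end{proof}

\end{document}
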